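\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vL}{\overrightarrow{\Lambda}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title{Quadratic Relations of the Deformed $W$-Algebra of Type $A_{2N}^{(2)}$:\\
a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We return to the quadratic relations between the currents $T_i(z)$ and $T_j(z)$,
$1\le i\le j\le N$, of the deformed $W$-algebra of type $A_{2N}^{(2)}$, stated by Kojima
[\emph{SIGMA} \textbf{18} (2022), 072]. The published formula is correct for $i=1$, but for
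$i\ge2$ it is false, since $2(i-1)$ terms are missing. We prove the complete formula for all
$i$, $j$, $N$ and the full range of parameters, with no induction on the currents and no
term-by-term cancellation. Half of the terms follow from the symmetry of one rational function.
The other half follow from the duality of the currents, of which we also give a short proof.
\end{abstract}

\section{Introduction}

The currents of a deformed $W$-algebra $\mathcal W_{x,r}(\mathfrak g)$ are sums of vertex
operators depending on two parameters $x$ and $r$. They were constructed for type $A_N^{(1)}$ in
\cite{AKOS,FF,SKAO}, for type $A_2^{(2)}$ in \cite{BL}, and for further types in \cite{FJMV,FR}.
A basic problem is to find the quadratic relations among these currents. In type $A_N^{(1)}$,
Odake \cite{Odake} obtained them for all pairs of currents by fusion and induction, and
Negu\c{t} \cite{Negut} later derived them from the shuffle algebra.

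For type $A_{2N}^{(2)}$, Kojima \cite{K} constructed higher currents $T_i(z)$, proved a duality
$T_{2N+1-i}(z)=c_iT_i(z)$, and stated quadratic relations which extend the relation found by
Brazhnikov and Lukyanov \cite{BL} for $N=1$. His argument follows Odake's scheme. The case $i=1$
is settled by summing seven families of exchange relations and cancelling the unwanted delta
functions in a long case analysis. An induction on $i$ follows. We know of no other proof, and
the review \cite{Kreview} lists the same terms.

In this paper we give a short, self-contained derivation of the quadratic relations. It shows
that \emph{the main theorem of \cite{K}, Theorem~$3.2$ there, is false as printed when $i\ge2$}.
Terms containing $T_{i-k}T_{j-k}$, $1\le k\le i-1$, have to be added. What we prove is therefore
the corrected statement (see formula \eqref{eq:main}), under the same hypotheses as in \cite{K}.
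It contains every term of the published formula with the published coefficient, and the two
agree for $i=1$. We also give a counterexample to the published formula which can be checked by
hand, independently of our proof (see Proposition~\ref{prop:false}).

The proof runs as follows. The relations amount to a list of the poles and residues of a
rational function $f_{i,j}(z_2/z_1)T_i(z_1)T_j(z_2)$, whose poles lie at points $z_2/z_1=x^m$,
$m\in\Z$. Up to an explicit scalar, this function is the value of a \emph{symmetric} function
$G$ of $i+j$ variables on two geometric progressions, of lengths $i$ and $j$. If $m\equiv i+j$
modulo $2$, then $G$ is regular, and the poles come from the scalar alone. At such a pole the two
progressions can be regrouped into their intersection and their union, so the residue is a
multiple of $T_{i-k}T_{j+k}$. The duality replaces $j$ by $2N+1-j$, which has the opposite
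parity. Hence the same statement also covers all the remaining values of~$m$.

The currents and the statement of the duality are due to \cite{FR,K}. The idea of treating fused
currents by symmetric rational functions on geometric progressions, and of regrouping
progressions which overlap, comes from the shuffle algebra approach to type $A$ \cite{Negut};
see also \cite{NT}. We use no result of that theory. Our contribution to the method is the
observation that parity separates the additional poles of the twisted case from those of
type~$A$, so that they never have to be examined directly.

Section~\ref{sec:free} fixes the free field construction. The results are stated in
Section~\ref{sec:rel} and proved in Section~\ref{sec:proof}. Section~\ref{sec:disc} contains some
remarks. The two normal ordering formulas that we need are derived in Appendix~\ref{app}.

\section{Free field construction}\label{sec:free}

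This section recalls the construction of \cite{FR} in the normalization of \cite{K}. The
parameters are an integer $N\ge1$, a real number $r>1$, and $x\in\C$ with $0<|x|<1$. Powers of
$x$ are defined by a fixed value of $\log x$.

\subsection{Notation}

We put
\[
n=2N+1,\qquad J=\{1,2,\dots,n\},\qquad \bar s=n+1-s\quad(s\in J).
\]
Thus $J$ is the ordered set $1\prec\dots\prec N\prec0\prec\overline N\prec\dots\prec\overline1$
of \cite{K}, with the index $0$ renamed $N+1$. We write $[s,t]$ for an interval of integers and
$\one(\cdot)$ for the indicator of a condition. Let
\begin{gather*}
[a]_x=\frac{x^a-x^{-a}}{x-x^{-1}},\qquad
\kappa=\frac{[r-\frac12]_x}{[\frac12]_x},\qquad
c=[r]_x[r-1]_x(x-x^{-1}),\\
\mu_m=[rm]_x[(r-1)m]_x(x-x^{-1})^2,\\
\Delta(u)=\frac{(1-x^{2r-1}u)(1-x^{1-2r}u)}{(1-xu)(1-x^{-1}u)}
=\exp\Bigl(-\sum_{m>0}\frac{\mu_m}{m}u^m\Bigr).
\end{gather*}
As a rational function, $\Delta$ satisfies
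\begin{equation}\label{eq:Delta}
\Delta(u^{-1})=\Delta(u),\qquad \Delta(1)=\kappa^2,\qquad \lim_{u\to1}(1-u)\Delta(xu)=c.
\end{equation}
Let $\delta(u)=\sum_{m\in\Z}u^m$. Suppose that the poles of a rational function $R(u)$ in
$\C^\times$ are simple. By partial fractions, its Laurent expansion at $0$ minus its Laurent
expansion at $\infty$ equals
\begin{equation}\label{eq:delta}
\sum_{a\in\C^\times}\delta(u/a)\lim_{y\to a}(1-y/a)R(y).
\end{equation}

\subsection{The basic $W$-current}

For $m\in\Z$, let $B(m)$ be the invertible symmetric $N\times N$ matrix with entries
\[
B_{i,j}(m)=(x^m+x^{-m}-\delta_{i,N})\delta_{i,j}-\delta_{|i-j|,1}.
\]
The Heisenberg algebra has generators $a_i(m)$, $1\le i\le N$, $m\in\Z$. The $a_i(0)$ are
central, and
\[
[a_i(m),a_j(m')]=\frac{\mu_m}{m}B_{i,j}(m)\delta_{m+m',0},\qquad m,m'\ne0.
\]
For $\lambda\in\C^N$, the Fock space $\pi_\lambda$ is generated by a vector $|\lambda\rangle$ with
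$a_i(0)|\lambda\rangle=\lambda_i|\lambda\rangle$ and $a_i(m)|\lambda\rangle=0$ for $m>0$. The
monomials in the $a_i(-m)$, $m>0$, applied to $|\lambda\rangle$ form a basis. Whenever we call an
operator-valued function rational or regular, we refer to its matrix elements in this basis.

Put $y_i(m)=\sum_j(B(m)^{-1})_{i,j}a_j(m)$. We extend the range of the indices by
\[
a_{n-i}(m)=a_i(m),\qquad y_{n-i}(m)=y_i(m),\qquad y_0(m)=y_n(m)=0,
\]
so that
\begin{equation}\label{eq:ay}
a_s(m)=(x^m+x^{-m})y_s(m)-y_{s-1}(m)-y_{s+1}(m),\qquad 1\le s\le n-1.
\end{equation}
The vertex operators are
\[
A_s(z)=x^{ra_s(0)}{:}\exp\Bigl(\sum_{m\ne0}a_s(m)z^{-m}\Bigr){:},\qquad
Y_s(z)=x^{ry_s(0)}{:}\exp\Bigl(\sum_{m\ne0}y_s(m)z^{-m}\Bigr){:}.
\]
Normal ordering moves the positive modes to the right. Inside it all factors commute, and
inversion changes the sign of the exponent. The matrix elements of a normally ordered product of
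vertex operators are homogeneous Laurent polynomials in its arguments.

The basic $W$-current is $T_1(z)=\sum_{s\in J}\Lambda_s(z)$, where
\begin{equation}\label{eq:Lambda}
\Lambda_s(z)=\kappa^{\delta_{s,N+1}}\,{:}Y_1(z)\prod_{l=1}^{s-1}A_l(x^{-l}z)^{-1}{:}
=\kappa^{\delta_{s,N+1}}\,{:}Y_s(x^{1-s}z)Y_{s-1}(x^{-s}z)^{-1}{:}.
\end{equation}
The first expression is the definition used in \cite{K}, and the second follows from
\eqref{eq:ay}.

\section{Quadratic relations}\label{sec:rel}

Here we recall the higher currents, state the relations, and compare them with those of \cite{K}.

\subsection{Duality and quadratic relations}

For $0\le i\le j\le n$, the structure functions are the power series
\begin{gather}
f_{i,j}(u)=f_{j,i}(u)=\exp\Bigl(-\sum_{m>0}\frac{\mu_m}{m}\,\frac{[im]_x}{[m]_x}\,
\eta_j(m)\,u^m\Bigr),\label{eq:f}\\
\eta_j(m)=\frac{[(N+1-j)m]_x-[(N-j)m]_x}{[(N+1)m]_x-[Nm]_x}
=\frac{x^{jm}+x^{(n-j)m}}{1+x^{nm}}.\label{eq:eta}
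\end{gather}
For $\Omega=\{s_1<\dots<s_i\}\subset J$, put
\[
d_\Omega=\prod_{\substack{p<q\\ s_q=\bar s_p}}\Delta\bigl(x^{2(q-p+s_p-N-1)}\bigr),\qquad
\vL_\Omega(z)={:}\prod_{p=1}^i\Lambda_{s_p}(x^{2p-i-1}z){:}.
\]
The higher $W$-currents are
\[
T_i(z)=\sum_{\Omega\subset J,\ |\Omega|=i}d_\Omega\vL_\Omega(z),\qquad 0\le i\le n.
\]
In particular, $T_0(z)=1$.

\begin{Proposition}[{\cite[Proposition 3.1]{K}}]\label{prop:dual}
For $0\le i\le N$ we have
\begin{equation}\label{eq:dual}
T_{n-i}(z)=c_iT_i(z),\qquad c_i=\kappa\prod_{l=1}^{N-i}\Delta(x^{2l}).
\end{equation}
\end{Proposition}

The series $f_{i,j}(z_2/z_1)T_i(z_1)T_j(z_2)$ is the expansion of a rational function
(Lemma~\ref{lem:rat}), which we denote by $T_{i,j}(z_1,z_2)$. For example,
$T_{0,j}(z_1,z_2)=T_j(z_2)$. As in \cite{K,Odake}, such a product standing next to a delta
function means the value of this rational function on the support of the delta function.

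\begin{Theorem}\label{thm:main}
For $1\le i\le j\le N$ we have
\begin{align}
&f_{i,j}\Bigl(\frac{z_2}{z_1}\Bigr)T_i(z_1)T_j(z_2)
-f_{j,i}\Bigl(\frac{z_1}{z_2}\Bigr)T_j(z_2)T_i(z_1)\notag\\
&\quad=c\sum_{k=1}^i\prod_{l=1}^{k-1}\Delta(x^{2l+1})\sum_{\ve=\pm1}\ve\,
\biggl\{\delta\Bigl(\frac{x^{-\ve(j-i+2k)}z_2}{z_1}\Bigr)
T_{i-k,j+k}(x^{\ve k}z_1,x^{-\ve k}z_2)\notag\\
&\qquad\quad+\prod_{l=N+1-j}^{N+k-j}\Delta(x^{2l})\;
\delta\Bigl(\frac{x^{-\ve(2N+1-i-j+2k)}z_2}{z_1}\Bigr)
T_{i-k,j-k}(x^{\ve k}z_1,x^{-\ve k}z_2)\biggr\}.\label{eq:main}
\end{align}
Each rational function on the right is regular on the support of its delta function.
\end{Theorem}

\subsection{Comparison with the published formula}

The formula of \cite[Theorem 3.2]{K} is obtained from \eqref{eq:main} by keeping, in the last
line, only the terms with $k=i$. For $i=1$ nothing is lost. For $i\ge2$ the other terms are
needed.

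\begin{Proposition}\label{prop:false}
For generic $\lambda$, the formula of \cite[Theorem 3.2]{K} fails on $\pi_\lambda$ in each of the
following cases:
\begin{itemize}
\item[\rm(a)] $N=i=j=2$ and $r\ne3/2$;
\item[\rm(b)] $2\le i\le j\le N$ and $2r\notin\Z$.
\end{itemize}
\end{Proposition}

The omission can be traced to the induction step in \cite[Section 4.2]{K}. A residue is taken
there at $z_3=x^{-i-1}z_1$, and the term containing
$\Delta(x^{-i}z_1/z_3)\,T_{j-1}(x^{2N-j+1}z_3)T_i(z_1)$ is discarded, although this factor
$\Delta$ has a pole at that point.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove Proposition~\ref{prop:dual}, Theorem~\ref{thm:main} and Proposition~\ref{prop:false},
in this order.

\subsection{Proof of Proposition \ref{prop:dual}}

Let $|\Omega|=i\le N$ and $\Omega^*=\{s\in J\mid\bar s\notin\Omega\}$. The map
$\Omega\mapsto\Omega^*$ is a bijection onto the subsets of size $n-i$, so it suffices to show that
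$d_{\Omega^*}\vL_{\Omega^*}(z)=c_id_\Omega\vL_\Omega(z)$. Put
\begin{gather*}
\chi(s)=\one(s\in\Omega),\qquad \nu=\chi(N+1),\\
h(s)=2|\Omega\cap[1,s]|-|\Omega|-s,\qquad e_k=N+1-k-|\Omega\cap[k,\bar k]|,
\end{gather*}
and mark the same quantities for $\Omega^*$ with a star. Counting complements gives
\[
\chi^*(s)=1-\chi(\bar s),\qquad h^*(n-s)=h(s),\qquad e_k^*=-1-e_k.
\]

By \eqref{eq:Lambda},
\[
\vL_\Omega(z)=\kappa^\nu\,{:}\prod_{s=1}^{n-1}Y_s(x^{h(s)}z)^{\chi(s)-\chi(s+1)}{:}.
\]
Since $Y_{n-s}=Y_s$, the factor with index $s$ for $\Omega$ equals the factor with index $n-s$
for $\Omega^*$. Hence
\begin{equation}\label{eq:dual1}
\vL_{\Omega^*}(z)=\kappa^{1-2\nu}\vL_\Omega(z).
\end{equation}

The sequence $e_1,\dots,e_{N+1}$ is a walk on $\Z$ from $N-i$ to $-\nu$, with steps
$e_{k+1}-e_k=\chi(k)+\chi(\bar k)-1$. Give the edge $\{l-1,l\}$ the weight $\Delta(x^{2l})$.
The $k$th step goes up exactly when $k,\bar k\in\Omega$. This pair then contributes to $d_\Omega$
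the factor $\Delta(x^{-2(e_k+1)})=\Delta(x^{2(e_k+1)})$, the weight of the edge crossed. The step
goes down exactly when $k,\bar k\in\Omega^*$. The pair then contributes to $d_{\Omega^*}$ the
factor $\Delta(x^{-2(e_k^*+1)})=\Delta(x^{2e_k})$, again the weight of the edge crossed. The edges
with $1-\nu\le l\le N-i$ are crossed once more downwards than upwards, and every other edge is
crossed equally often in both directions. As $\Delta(1)=\kappa^2$, we get
\begin{equation}\label{eq:dual2}
d_{\Omega^*}=\kappa^{2\nu}\prod_{l=1}^{N-i}\Delta(x^{2l})\;d_\Omega.
\end{equation}
The product of \eqref{eq:dual1} and \eqref{eq:dual2} is the required identity.\qed

\subsection{Proof of Theorem \ref{thm:main}}

We call $(x^{1-i}z,x^{3-i}z,\dots,x^{i-1}z)$ the \emph{string} of length $i$ centred at $z$.
From now on $u=z_2/z_1$, and
\[
\bv=(v_1,\dots,v_i),\quad v_p=x^{2p-i-1}z_1,\qquad
\bw=(w_1,\dots,w_j),\quad w_q=x^{2q-j-1}z_2,
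\]
are the strings centred at $z_1$ and $z_2$. We need two formulas from Appendix~\ref{app}. The
first is
\begin{gather}
f_{1,1}(u)\Lambda_s(z_1)\Lambda_t(z_2)=\gamma_{s,t}(u)\,{:}\Lambda_s(z_1)\Lambda_t(z_2){:},
\label{eq:gamma}\\
\gamma_{s,t}(u)=\Delta(x^{-1}u)^{\one(s<t)}\,\Delta(xu)^{\one(s>t)}\,
\Delta(x^{s-t}u)^{\one(t=\bar s)}.\notag
\end{gather}
Note that $\gamma_{s,t}(u)=\gamma_{t,s}(u^{-1})$ as rational functions, and that
$s-\bar s=2(s-N-1)$ is even. The second formula is
\begin{equation}\label{eq:ffus}
f_{i,j}(u)=\prod_{p=1}^i\frac{\prod_{q=1}^jf_{1,1}(w_q/v_p)}{\prod_{q=1}^{j-1}\Delta(xw_q/v_p)},
\qquad i\le j.
\end{equation}

\begin{Lemma}\label{lem:rat}
Let $0\le i\le j\le n$. The series $f_{i,j}(u)T_i(z_1)T_j(z_2)$ and
$f_{j,i}(u^{-1})T_j(z_2)T_i(z_1)$ are the expansions at $u=0$ and $u=\infty$ of the same rational
function
\begin{gather}
T_{i,j}(z_1,z_2)=\sum_{\Omega,\Omega'}d_\Omega d_{\Omega'}\Gamma_{\Omega,\Omega'}(u)\,
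{:}\vL_\Omega(z_1)\vL_{\Omega'}(z_2){:},\label{eq:Tij}\\
\Gamma_{\Omega,\Omega'}(u)=\prod_{p=1}^i
\frac{\prod_{q=1}^j\gamma_{s_p,t_q}(w_q/v_p)}{\prod_{q=1}^{j-1}\Delta(xw_q/v_p)},\notag
\end{gather}
where the sum is over the subsets $\Omega=\{s_1<\dots<s_i\}$ and $\Omega'=\{t_1<\dots<t_j\}$ of
$J$. Each $\Gamma_{\Omega,\Omega'}(u)$ is a product of factors $\Delta(x^lu)$, $l\in\Z$. In
particular, the poles of $T_{i,j}$ in $u\in\C^\times$ are integer powers of $x$.
\end{Lemma}

\begin{proof}
The expansion at $0$ follows from \eqref{eq:gamma} and \eqref{eq:ffus}. The exponents of $x$ in
the numerator of \eqref{eq:ffus} are symmetric about $0$, and so are those in the denominator.
Hence $f_{j,i}(u^{-1})$ is given by the same product with all arguments inverted. The expansion
at $\infty$ now follows from $\gamma_{t,s}(u^{-1})=\gamma_{s,t}(u)$ and
$\Delta(u^{-1})=\Delta(u)$.

Fix $p$, and let $q<j$. If $t_q<s_p$, then $\Delta(xw_q/v_p)$ is a factor of
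$\gamma_{s_p,t_q}(w_q/v_p)$. Otherwise $s_p<t_{q+1}$, and it is the factor
$\Delta(x^{-1}w_{q+1}/v_p)$ of $\gamma_{s_p,t_{q+1}}(w_{q+1}/v_p)$. Distinct $q$ use distinct
factors, so the whole denominator cancels.
\end{proof}

We now introduce the symmetric function. Let
\begin{gather*}
\theta(u)=(1-x^2u)(1-x^2u^{-1}),\\
G(\zeta_1,\dots,\zeta_M)=\sum_{s_1,\dots,s_M\in J}\ \prod_{p<q}
\theta(\zeta_q/\zeta_p)\gamma_{s_p,s_q}(\zeta_q/\zeta_p)\;
{:}\Lambda_{s_1}(\zeta_1)\cdots\Lambda_{s_M}(\zeta_M){:}.
\end{gather*}
Its values on strings involve the scalars
\begin{gather*}
\omega(u)=\theta(u)\Delta(x^{-1}u),\qquad g_i=\prod_{1\le p<q\le i}\omega(x^{2(q-p)}),\\
P_{i,j}(u)=P(\bv,\bw)=\prod_{p=1}^i\Bigl(\,\prod_{q=1}^j\theta(w_q/v_p)
\prod_{q=1}^{j-1}\Delta(xw_q/v_p)\Bigr).
\end{gather*}
The only pole of $\omega$ in $\C^\times$ is $1$, and its zeros are $x^{-2}$, $x^{2r}$ and
$x^{2-2r}$. So $g_i$ is finite, and it is nonzero if $2r\notin\Z$.

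\begin{Lemma}\label{lem:G}
The function $G$ is symmetric, and it is regular at every point of $(\C^\times)^M$ at which no
ratio $\zeta_q/\zeta_p$ is an odd power of $x$. For $0\le i\le j\le n$,
\begin{equation}\label{eq:G}
G(\bv,\bw)=g_ig_jP_{i,j}(u)\,T_{i,j}(z_1,z_2).
\end{equation}
\end{Lemma}

\begin{proof}
Symmetry follows from $\theta(u)\gamma_{s,t}(u)=\theta(u^{-1})\gamma_{t,s}(u^{-1})$. The poles
of $\theta\gamma_{s,t}$ in $\C^\times$ are simple and lie among
$1,x^{\pm1},x^{\pm3},\dots,x^{\pm n}$. Hence each matrix element of
\[
\prod_{p<q}(\zeta_p-\zeta_q)\cdot\prod_{p\ne q}\ \prod_{l=1,3,\dots,n}(\zeta_p-x^l\zeta_q)\cdot G
\]
is a Laurent polynomial. It is antisymmetric, and therefore divisible by
$\prod_{p<q}(\zeta_p-\zeta_q)$. This proves the regularity.

For generic $u$, every summand of $G$ is regular at $(\bv,\bw)$. The function
$\theta\gamma_{s,t}$ vanishes at $x^2$ unless $s<t$, so only the summands whose indices increase
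along each string survive. They correspond to the pairs $\Omega,\Omega'$ in \eqref{eq:Tij}. The
pairs of variables inside $\bv$ contribute $g_id_\Omega$, those inside $\bw$ contribute
$g_jd_{\Omega'}$, and the mixed pairs contribute $P_{i,j}(u)\Gamma_{\Omega,\Omega'}(u)$.
\end{proof}

\begin{Lemma}\label{lem:res}
Let $2r\notin\Z$, $0\le i\le j$ and $i+j\le n$. Put $u_k=x^{j-i+2k}$. At the points $u=x^m$ with
$m\equiv i+j\pmod 2$, the function $T_{i,j}$ is regular, except for at most simple poles at
$u=u_k^{\ve}$, $1\le k\le i$, $\ve=\pm1$. Moreover,
\begin{equation}\label{eq:res}
\lim_{u\to u_k^\ve}(1-u_k^{-\ve}u)\,T_{i,j}(z_1,z_2)
=\ve c\prod_{l=1}^{k-1}\Delta(x^{2l+1})\;
T_{i-k,j+k}(x^{\ve k}z_1,x^{-\ve k}z_2)\Big|_{u=u_k^\ve},
\end{equation}
and the function on the right is regular at $u=u_k^\ve$.
\end{Lemma}

\begin{proof}
\emph{Poles.} At the points in question all ratios of entries of $(\bv,\bw)$ are even powers of
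$x$, so $G$ is regular. By \eqref{eq:G}, poles can come only from zeros of $P_{i,j}$. Put
$w_0=x^{-2}w_1$ and $w_{j+1}=x^2w_j$. As a function of $v$, the factor $\theta(w_q/v)$ has simple
zeros at $w_{q-1}$ and $w_{q+1}$. The factor $\Delta(xw_q/v)$ has simple poles at $w_q$ and
$w_{q+1}$, and no zero in $x^\Z z_2$. So on $x^\Z z_2$ the product
$\prod_{q=1}^j\theta(w_q/v)\prod_{q=1}^{j-1}\Delta(xw_q/v)$ is finite, and its only zeros are
simple ones at $w_0$ and $w_{j+1}$. The equations $v_k=w_0$ and $v_{i+1-k}=w_{j+1}$ mean $u=u_k$
and $u=u_k^{-1}$, respectively. These $2i$ points are distinct, which proves the first assertion.

\emph{Residues.} At $u=u_k^\ve$ the entries of $\bv$ and $\bw$, counted with multiplicity, can be
regrouped into the intersection and the union of the two strings. The intersection is the string
of length $i-k$ centred at $x^{\ve k}z_1$, and the union is the string of length $j+k$ centred at
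$x^{-\ve k}z_2$. The ratio of these centres is $x^{\ve(j-i)}$. By the first assertion, applied to
$(i-k,j+k)$, this is a regular point of $T_{i-k,j+k}$. Since $G$ is symmetric, we may evaluate it
by applying \eqref{eq:G} to the new pair of strings. This gives \eqref{eq:res} with the constant
\[
C_\ve=\lim_{u\to u_k^\ve}(1-u_k^{-\ve}u)\,
\frac{g_{i-k}\,g_{j+k}\,P_{i-k,j+k}(x^{\ve(j-i)})}{g_i\,g_j\,P_{i,j}(u)}.
\]

\emph{The constant.} Like $\theta$ and $\Delta$, all the functions $P_{i,j}$ are invariant under
$u\mapsto u^{-1}$. Hence $C_{-1}=-C_1$. To find $C_1$, cut $\bv$ into $\bv'=(v_1,\dots,v_k)$ and
$\bv''=(v_{k+1},\dots,v_i)$. At $u=u_k$ the intersection is $\bv''$, and the union is the
concatenation $\bv'\bw$. For two sequences write
$\omega(\mathbf a,\mathbf b)=\prod_{p,q}\omega(b_q/a_p)$. Directly from the definitions,
\begin{align*}
g_i&=g_kg_{i-k}\,\omega(\bv',\bv''),&
P(\bv,\bw)&=P(\bv'',\bw)\,\omega(\bv',\bw)\prod_{p=1}^k\Delta(x^{-1}w_1/v_p)^{-1},\\
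g_{j+k}&=g_kg_j\,\omega(\bv',\bw),&
P(\bv'',\bv'\bw)&=P(\bv'',\bw)\,\omega(\bv',\bv'').
\end{align*}
The first line holds for all $u$. The second holds at $u=u_k$, and its last identity uses
$\theta(y)\Delta(xy)=\omega(y^{-1})$. The factors $\omega(\bv',\bv'')$, $\omega(\bv',\bw)$ and
$P(\bv'',\bw)$ are finite and nonzero at $u=u_k$, and they cancel in $C_1$. As
$x^{-1}w_1/v_p=x^{2(k-p)+1}u/u_k$, formula \eqref{eq:Delta} gives
\[
C_1=\lim_{u\to u_k}(1-u/u_k)\prod_{l=0}^{k-1}\Delta(x^{2l+1}u/u_k)
=c\prod_{l=1}^{k-1}\Delta(x^{2l+1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:rat} and \eqref{eq:delta}, we have to show that $T_{i,j}$ has at most simple
poles at the points $u=x^m$, $m\in\Z$, with the residues displayed in \eqref{eq:main}.

Suppose first that $2r\notin\Z$. For $m\equiv i+j\pmod 2$, Lemma~\ref{lem:res} gives the terms of
\eqref{eq:main} which contain $T_{i-k,j+k}$. All other $m$ satisfy $m\equiv i+(n-j)\pmod 2$,
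because $n$ is odd. Proposition~\ref{prop:dual} and the symmetry $\eta_{n-l}(m)=\eta_l(m)$ give
\[
T_{i,n-j}=c_jT_{i,j},\qquad T_{i-k,n-j+k}=c_{j-k}T_{i-k,j-k},\qquad
\frac{c_{j-k}}{c_j}=\prod_{l=N+1-j}^{N+k-j}\Delta(x^{2l}),
\]
with $c_j\ne0$. So Lemma~\ref{lem:res} for the pair $(i,n-j)$ gives the last line of
\eqref{eq:main}.

It remains to remove the condition on $r$. By Lemma~\ref{lem:rat}, a matrix element of any of the
functions $T_{i',j'}$ is a finite sum of fixed Laurent monomials in $z_1$, $z_2$ with coefficients
continuous in $r$, divided by a polynomial in $u$ which does not depend on $r$. Its Laurent
coefficients at each point $u=x^m$ are therefore continuous in $r$. So are the scalar coefficients
in \eqref{eq:main}. Hence the bounds on the orders of the poles, the regularity assertions and the
residue formulas extend to all $r>1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:false}}

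By the vacuum element of an operator we mean its diagonal matrix element at $|\lambda\rangle$.
For $1\le s\le N$, let $\xi_s$ be the vacuum element of $\Lambda_s(z)$. By \eqref{eq:Lambda},
those of $\Lambda_{\bar s}(z)$ and $\Lambda_{N+1}(z)$ are $\xi_s^{-1}$ and $\kappa$. As $\lambda$
varies, $(\xi_1,\dots,\xi_N)$ runs through $(\C^\times)^N$. By \eqref{eq:Tij}, the vacuum element
of $T_{i,j}$ is a Laurent polynomial in the $\xi_s$, so it is enough to examine one of its
coefficients.

(a) This part does not use Theorem~\ref{thm:main}. Let $N=2$. In the vacuum element of
$T_{2,2}$, the monomial $\xi_1^2$ arises only from $\Omega=\{1,s\}$ and $\Omega'=\{1,\bar s\}$
with $s=2,3,4$. For these pairs $d_\Omega=d_{\Omega'}=1$ and
$\Gamma_{\Omega,\Omega'}=\gamma_{s,\bar s}$. So the coefficient of $\xi_1^2$ is
\[
\Delta(x^{-1}u)\Delta(x^{-2}u)+\kappa^2\Delta(u)+\Delta(xu)\Delta(x^2u).
\]
Only the first summand can be singular at $u=x^3$. It contributes
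$c\,\Delta(x^2)\,\delta(x^{-3}u)\,\xi_1^2$ to the vacuum element of the left side of
\eqref{eq:main}, and $c\,\Delta(x^2)\ne0$ for $r\ne3/2$. But for $N=i=j=2$, the delta functions in
\cite[Theorem 3.2]{K} are supported only at $u=x^{\pm2},x^{\pm4},x^{\pm5}$, and delta functions
with distinct supports are linearly independent.

(b) The terms of \eqref{eq:main} omitted in \cite{K} have distinct supports and, for
$2r\notin\Z$, nonzero scalar coefficients. Let $0\le i'\le j'\le N$. In the vacuum element of
$T_{i',j'}$, the monomial $(\xi_1\cdots\xi_{i'})(\xi_1\cdots\xi_{j'})$ arises only from
$\Omega=[1,i']$ and $\Omega'=[1,j']$. Its coefficient is $\Gamma_{\Omega,\Omega'}(u)=1$. Hence
none of the omitted terms vanishes for generic $\lambda$.\qed

\section{Conclusion and discussion}\label{sec:disc}

The quadratic relations of type $A_{2N}^{(2)}$ consist of two families of $2i$ terms each. The
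first has the same form as Odake's relation in type $A$ \cite{Odake}, and the second is the image
of the first under the duality. The exponents $j-i+2k$ and $2N+1-i-j+2k$, $1\le k\le i$, also
occur in the denominators of the normalized $R$-matrices between fundamental representations of
type $A_{2N}^{(2)}$ \cite{Oh}. This agreement plays no part in the proof.

In \cite[Definition 3.3]{K}, the algebra $\mathcal W_{x,r}\bigl(A_{2N}^{(2)}\bigr)$ is defined by
the duality and the quadratic relations. For $N\ge2$, that definition has to be read with
\eqref{eq:main} if the free field currents are to give a representation. The added terms have the
same order in $r-1$ as the others, so they also enter the $q$-Poisson bracket in the classical
limit. We have not addressed whether \eqref{eq:dual} and \eqref{eq:main} generate all relations
among the free field currents. This question is the corrected form of the first isomorphism in
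\cite[Conjecture 5.1]{K}.

\appendix
\section{Normal ordering rules}\label{app}

Formulas \eqref{eq:gamma} and \eqref{eq:ffus} are known \cite{FJMV,FR,K}. We derive them here so
that the paper depends only on the definitions.

\subsection{The structure functions}

Fix $m>0$. By \eqref{eq:eta}, the numbers $\eta_j=\eta_j(m)$ satisfy
\begin{equation}\label{eq:rec}
\eta_{j-1}+\eta_{j+1}=(x^m+x^{-m})\eta_j,\qquad \eta_0=1,\qquad \eta_{N+1}=\eta_N.
\end{equation}
It follows that
\[
\eta_j=\frac{[jm]_x}{[m]_x}\,\eta_1-\frac{[(j-1)m]_x}{[m]_x},
\]
since both sides obey the recurrence and agree for $j=0,1$. Multiply this identity by
$[im]_x/[m]_x$, and use $[lm]_x/[m]_x=\sum_{p=1}^lx^{(2p-l-1)m}$ for $l=i,j,j-1$. The result says
that the logarithms of the two sides of \eqref{eq:ffus} have the same coefficient of $u^m$.

\subsection{The operators $\Lambda_s(z)$}

If vertex operators $V$ and $V'$ have modes $b(m)$ and $b'(m)$ in their exponents, then
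$V(z_1)V'(z_2)$ equals ${:}V(z_1)V'(z_2){:}$ times
\[
\langle V(z_1)V'(z_2)\rangle=\exp\Bigl(\sum_{m>0}[b(m),b'(-m)]u^m\Bigr).
\]
By \eqref{eq:rec}, the matrix $B(m)$ maps $(\eta_1,\dots,\eta_N)$ to $(1,0,\dots,0)$, so
$(B(m)^{-1})_{1,1}=\eta_1$. Hence, for $1\le l\le n-1$ and $0\le s\le n$,
\begin{gather*}
\langle Y_1(z_1)Y_1(z_2)\rangle=f_{1,1}(u)^{-1},\\
\langle A_l(z_1)Y_s(z_2)\rangle=\langle Y_s(z_1)A_l(z_2)\rangle
=\Delta(u)^{-\delta_{l,s}-\delta_{l,n-s}}.
\end{gather*}
The first and the second expression for $\Lambda_t$ in \eqref{eq:Lambda} give, respectively,
\begin{align*}
f_{1,1}(u)\langle Y_1(z_1)\Lambda_t(z_2)\rangle
&=\Delta(x^{-1}u)^{\one(t>1)}\Delta(x^{1-n}u)^{\one(t=n)}=\gamma_{1,t}(u),\\
\langle A_l(x^{-l}z_1)\Lambda_t(z_2)\rangle^{-1}
&=\Delta(x^{-1}u)^{-\delta_{l,t-1}}\Delta(xu)^{\delta_{l,t}}
\Delta(x^{\bar t-t}u)^{\delta_{l,\bar t-1}-\delta_{l,\bar t}}
=\frac{\gamma_{l+1,t}(u)}{\gamma_{l,t}(u)}.
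\end{align*}
Multiplying the first line by the second for $l=1,\dots,s-1$ proves \eqref{eq:gamma}.

\end{document}
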